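\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\mathrm K}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\W}{\mathrm W}
\newcommand{\Rep}{\mathrm R}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\KU}{\mathit{KU}}
\newcommand{\tate}{^{tC_2}}
\newcommand{\hH}{\widehat H}
\newcommand{\hL}{\widehat\Lambda}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}
\title{Witt Rings of Homogeneous Spaces of Maximal Rank}
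\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the Witt ring, and with it all $\KO$-groups, of $G/H$ for every simply-connected compact Lie group $G$ and every connected subgroup $H$ of maximal rank. As a graded ring, it is a Tor algebra formed from the self-dual representations of $G$ and $H$. The proof is uniform in the type and covers all flag varieties. An example of type $E_7$ shows that the Witt ring of a flag variety need not be an exterior algebra over its part of degree zero.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be a simply-connected compact Lie group and $H$ a closed connected subgroup of maximal rank. Answering a question of Atiyah and Hirzebruch \cite{AH}, Hodgkin and Pittie \cite{Hodgkin,Pittie} expressed the complex $\K$-theory of $X=G/H$ through representation rings:
\[
 \K^0(X)\cong \Rep(H)\otimes_{\Rep(G)}\Z,\qquad \K^1(X)=0 .
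\]
No such tensor product describes real $\K$-theory, because real vector bundles on $X$ need not come from representations of $H$, even stably. Both this defect and the torsion of $\KO^*(X)$ are controlled by the \textbf{Witt ring}
\[
 \W^*(X)=\bigoplus_{i\in\Z/4}\W^i(X),\qquad
 \W^i(X)=\operatorname{coker}\bigl(\K^{2i}(X)\xrightarrow{\ r\ }\KO^{2i}(X)\bigr),
\]
where $r$ is realification.

The $\KO$-groups of hermitian symmetric spaces \cite{KH} and of full flag varieties \cite{KKO,KiO,Yagita} were first obtained case by case from the Atiyah--Hirzebruch spectral sequence; see \cite{MT} for recent work along these lines. Zibrowius \cite[Theorem~3.3]{Z:full} found a uniform treatment of full flag varieties, based on a lemma of Bousfield \cite{Bousfield}. He showed that $\W^*(G/T)$ is an exterior algebra with one generator of degree~$1$ for each quaternionic basic representation of $G$, and one of degree~$3$ for each real basic representation and each dual pair of complex ones. Hemmert \cite{Hemmert} computed the Witt rings of the flag varieties of classical types, one type at a time. Hemmert and Zibrowius \cite{HZ} gave a combinatorial condition under which the Witt ring of a flag variety is again an exterior algebra, and they settled the types $G_2$ and $F_4$. Many flag varieties of types $E_6$, $E_7$ and $E_8$ remained open \cite[Table~1]{HZ}. Moreover, these three papers only compute Witt rings when $H$ is the centralizer of a torus.

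Here we treat all subgroups $H$ of maximal rank at once. Let $\W^*(H)$ be the Witt ring of the $H$-equivariant $\KO$-theory of a point. It has a $\Z/2$-basis consisting of the self-dual irreducible representations of $H$, with the real ones in degree~$0$ and the quaternionic ones in degree~$2$.

\begin{thm*}
For every closed connected subgroup $H$ of maximal rank in a simply-connected compact Lie group $G$, there is an isomorphism of $\Z/4$-graded $\W^*(H)$-algebras
\[
 \W^*(G/H)\;\cong\;\Tor^{\W^*(G)}_*\bigl(\W^*(H),\Z/2\bigr),
\]
where a class of internal degree $j$ in $\Tor_p$ has degree $j-p$.
\end{thm*}

We prove this as Theorem~\ref{thm:main}. The ring $\W^*(G)$ is polynomial, so the right-hand side is the homology of a Koszul complex, whose differential can be read off from characters (Lemma~\ref{lem:characters}). For a maximal torus we have $\W^*(T)=\Z/2$, the differential vanishes, and we recover the theorem of Zibrowius. There are three further consequences.

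\begin{itemize}
\item Let $\ell(H)$ be the number of orbits of the opposition involution on the Dynkin diagram of $H$. Then $\KO^{\mathrm{even}}(G/H)$ comes entirely from representations of $H$ if and only if $\ell(H)=\ell(G)$ (Corollary~\ref{cor:structure}).
\item The classical types suggested that the Witt ring of any flag variety might be the tensor product of $\W^0$ with an exterior algebra on generators of odd degrees \cite[Introduction]{HZ}. This is false. For the flag variety of $E_7$ with Levi subgroup of type $D_6$, one of the open cases, the groups $\W^0,\W^1,\W^2,\W^3$ have dimensions $4,3,0,1$ (Proposition~\ref{prop:E7}).
\item The same formula gives Balmer's Witt ring of every flag variety over an algebraically closed field of characteristic different from two (Corollary~\ref{cor:algebraic}).
\end{itemize}

For the proof we realize Witt rings as homotopy rings of Tate spectra, an idea familiar from the homotopy limit problem in hermitian $\K$-theory \cite{BKSO}. This leads to a K\"unneth spectral sequence starting from the Tor algebra above. The difficulty is to exclude differentials and multiplicative extensions. The analogous ring isomorphism in singular cohomology was proved by Franz \cite{Franz} when two is invertible, and it fails modulo two, as $\mathrm U(2)/\mathrm U(1)=\R P^3$ shows. What saves us is that a single central element of $G$ distinguishes real from quaternionic representations, both for $G$ and for $H$. It provides an extra grading, and all the relevant obstruction groups vanish for degree reasons. We combine this observation with two known techniques: the analysis of products on two-cell modules, as in Strickland \cite{Strickland}, and the formality of $\EE_2$-rings with polynomial homotopy, for which compare \cite{ABM,Bayindir,Horel}.

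\paragraph{Notation and conventions.}
The letters $G$, $H$ and $X=G/H$ keep their meaning throughout. We never evaluate a cohomology theory on the underlying space of a group: $\K^*(H)$ and $\KO^*(H)=\RO^*(H)$ denote equivariant theories of a point. We use the language of \cite{Lurie} for ring spectra, write $\otimes$ for smash products, and identify ordinary rings with their Eilenberg--Mac\,Lane spectra. Actions of the group $C_2$ on spectra are Borel actions. For homogeneous elements $f_1,\dots,f_m$ of a graded commutative $\Z/2$-algebra $A$, the Koszul complex $\Kos(A;f_1,\dots,f_m)$ is the exterior algebra over $A$ on generators $u_i$ with $du_i=f_i$.

\section{Witt rings and Tate spectra}

\subsection{Witt groups determine KO-groups}

The ring $\Rep(H)$ is a free $\Rep(G)$-module of finite rank \cite{Pittie,Steinberg}, so $\K^0(X)$ is a free abelian group. The following standard lemma therefore applies to $X$; see \cite{Hoggar} and \cite[\S1.1]{Z:full}.

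\begin{lem}\label{lem:KO}
Let $Y$ be a finite complex such that $\K^0(Y)$ is torsion-free and $\K^1(Y)=0$. Then
\[
 \KO^{2i+1}(Y)\cong\W^{i+1}(Y),\qquad \KO^{2i}(Y)\cong\W^{i+1}(Y)\oplus\Z^{n_i},
\]
where $n_i$ is the sum of the Betti numbers of $Y$ in degrees congruent to $2i$ modulo~$4$.
\end{lem}

\begin{proof}
By the Bott sequence, multiplication by $\eta$ identifies $\W^{i+1}(Y)$ with $\KO^{2i+1}(Y)$, and the latter with the kernel of the complexification $c$ on $\KO^{2i}(Y)$. This kernel is the torsion subgroup, since $rc=2$. The rank is given by the Pontryagin character.
\end{proof}

\subsection{Witt rings are homotopy rings}\label{sec:spectra}

Let $Y$ be a finite complex or a compact Lie group. The complex vector bundles on $Y$, respectively the complex representations of $Y$, form a topological groupoid with operations $\oplus$ and $\otimes$, on which $C_2$ acts by conjugation. Group completion is multiplicative \cite{GGN}, so it produces a connective $\EE_\infty$-ring $\ku(Y)$ with $C_2$-action. It is the connective cover of the periodic $\K$-theory spectrum $\KU(Y)$.

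We use two classical facts. First, the homotopy fixed point spectrum $\KU(Y)^{hC_2}$ is the real $\K$-theory spectrum of $Y$, and the transfer is realification \cite{Karoubi}. Second, the Bott element refines to an equivariant map $\Sigma^{1+\sigma}\ku\to\ku$, where $\sigma$ is the sign representation \cite{Atiyah}. Its cofibre is $\Z$.

For a spectrum $N$ with $C_2$-action, the Tate spectrum $N\tate$ is the cofibre of the norm $N_{hC_2}\to N^{hC_2}$. This construction is exact and lax symmetric monoidal, and it vanishes on induced objects $C_{2+}\otimes N$ \cite[\S I.3]{NS}. We obtain $\EE_\infty$-rings
\[
 E(Y):=\ku(Y)\tate,\qquad k:=E(\mathrm{point}).
\]

\begin{prop}\label{prop:homotopy}
There are natural isomorphisms $\pi_nE(Y)\cong\W^{-n}(Y)$, compatible with products.
\end{prop}

\begin{proof}
Put $N_n=\Sigma^{n\sigma-n}\ku(Y)$. This is the connective cover of $\Sigma^{n\sigma-n}\KU(Y)\simeq\Sigma^{-2n}\KU(Y)$. Passing to the connective cover does not change $\pi_0$ of the homotopy fixed points, so $\pi_0(N_n^{hC_2})=\KO^{-2n}(Y)$. The homotopy orbit spectrum of $N_n$ is connective, and its $\pi_0$ is a quotient of $\pi_0N_n=\K^{-2n}(Y)$. Hence the norm sequence gives an exact sequence
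\[
 \K^{-2n}(Y)\xrightarrow{\ r\ }\KO^{-2n}(Y)\longrightarrow\pi_0(N_n\tate)\longrightarrow0 .
\]
The cofibre of $S^0\to S^\sigma$ is induced, so $N_n\tate\simeq\Sigma^{-n}E(Y)$. Finally, the pairings $N_n\otimes N_{n'}\to N_{n+n'}$ induce the products of $\KO^*(Y)$ and of $\pi_*E(Y)$ up to sign. Signs are irrelevant because $2=r(1)$.
\end{proof}

In particular $\pi_*k=\Z/2[v^{\pm1}]$, where $v\in\pi_4k$ is the class of the real periodicity element. The $\Z/4$-graded ring $\W^*(Y)$ is obtained from $\pi_*E(Y)$ by setting $v=1$ and reversing the sign of the degree.

\subsection{A K\"unneth formula}

\begin{lem}\label{lem:basechange}
Let $R\to A$ be a map of $\EE_\infty$-rings with $C_2$-action. Let $N$ be an equivariant $R$-module in the thick subcategory generated by $R$ and $C_{2+}\otimes R$. Then the natural map
\[
 A\tate\otimes_{R\tate}N\tate\longrightarrow(A\otimes_RN)\tate
\]
is an equivalence.
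\end{lem}

\begin{proof}
Both sides are exact in $N$. They agree for $N=R$, and both vanish for $N=C_{2+}\otimes R$.
\end{proof}

A representation $V$ of $H$ defines a bundle $G\times_HV$ over $X$. If $V$ is restricted from $G$, this bundle has a canonical trivialization, compatible with sums, tensor products and conjugation. So we have a commutative square of $\EE_\infty$-algebras over $k$:
\begin{equation}\label{eq:square}
\begin{CD}
 E(G)@>>>E(H)\\ @VVV @VVV\\ k@>>>E(X)
\end{CD}
\end{equation}

\begin{prop}\label{prop:Kuenneth}
The induced map $E(H)\otimes_{E(G)}k\to E(X)$ is an equivalence.
\end{prop}

\begin{proof}
Let $Y$ be one of $G$, $H$, $X$ or the point. Since $\K^1(Y)=0$, the natural map $\ku(Y)\otimes_{\ku}\Z\to\K^0(Y)$ is an equivalence of rings with $C_2$-action. Lemma~\ref{lem:basechange} applies to the $\ku$-module $\Z$, which is the cofibre of $\Sigma^{1+\sigma}\ku\to\ku$. It gives
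\[
 E(Y)\otimes_k\Z\tate\simeq\K^0(Y)\tate .
\]
As $\pi_*k$ is a graded field and $\Z\tate\neq0$, base change along $k\to\Z\tate$ detects equivalences. It therefore suffices to show that
\begin{equation}\label{eq:algebraic-Kuenneth}
 \Rep(H)\tate\otimes_{\Rep(G)\tate}\Z\tate\longrightarrow\K^0(X)\tate
\end{equation}
is an equivalence.

We have $\K^0(X)=\Rep(H)\otimes_{\Rep(G)}\Z$, and by freeness this is also the derived tensor product. Moreover $\Rep(G)$ is the symmetric algebra on the free abelian group $M$ spanned by the elements $V-\dim V$, for $V$ a basic representation. Conjugation permutes these elements. So $\Z$ has a finite equivariant resolution by the modules $\Rep(G)\otimes\bigwedge^pM$. Each $\bigwedge^pM$ is a sum of copies of $\Z$, of $\Z[C_2]$, and of the sign module $\ker(\Z[C_2]\to\Z)$. Hence Lemma~\ref{lem:basechange} applies to the $\Rep(G)$-module $\Z$, and \eqref{eq:algebraic-Kuenneth} is an equivalence.
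\end{proof}

\section{Witt rings of representations}

Fix a maximal torus $T\subset H$ with weight lattice $\Lambda$, and compatible systems of positive roots for $G$ and $H$. Let $w_H$ be the longest element of the Weyl group of $H$, and let $2\rho_H^\vee$ be the sum of the positive coroots of $H$. The irreducible representation $V_H(\lambda)$ of highest weight $\lambda$ is self-dual if and only if $w_H\lambda=-\lambda$. In that case
\begin{equation}\label{eq:FS}
 V_H(\lambda)\text{ is real}\iff\langle\lambda,2\rho_H^\vee\rangle\text{ is even},
\end{equation}
and it is quaternionic otherwise \cite[VIII, \S7.5]{Bourbaki}. Complexification identifies $\W^*(H)$ with the ring of self-dual elements of $\Rep(H)$ modulo the elements $x+x^*$ \cite[\S2.1]{Z:full}. This gives the basis mentioned in the introduction. These statements hold for any compact connected Lie group.

For Levi subgroups, the rings $\W^*(H)$ were studied through their monoids of self-dual weights in \cite{Z:twisted,HZ}. Lemmas~\ref{lem:polynomial} and~\ref{lem:characters} are variations on those arguments.

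\subsection{A cover with polynomial Witt ring}

The ring $\W^*(H)$ is not always polynomial, but it becomes so on a finite cover. Take the fundamental weights of the root system of $H$ inside the real span of its roots. They are permuted by the opposition involution $-w_H$. Let $\varpi_1,\dots,\varpi_n$ be the sums over the orbits, so that $n=\ell(H)$, and put
\[
 L=\Z\varpi_1\oplus\dots\oplus\Z\varpi_n,\qquad\hL=\Lambda+L .
\]
Since $2\varpi_j=\varpi_j-w_H\varpi_j$ lies in the root lattice of $H$, the quotient $\hL/\Lambda$ is a finite group killed by two. The coroots of $H$ are integral on $\hL$. Hence $\hL$ is the weight lattice of a connected finite cover $\hH\to H$.

\begin{lem}\label{lem:polynomial}
We have $\W^*(\hH)=\Z/2[y_1,\dots,y_n]$, where $y_j$ is the class of $V_{\hH}(\varpi_j)$. The subring $\W^*(H)$ is spanned by the monomials $\prod y_j^{a_j}$ with $\sum a_j\varpi_j\in\Lambda$.
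\end{lem}

\begin{proof}
A weight with $w_H\lambda=-\lambda$ lies in the span of the roots of $H$. So the highest weights of the self-dual irreducible representations of $\hH$ are exactly the sums $\lambda=\sum a_j\varpi_j$ with integers $a_j\geq0$. The monomial $\prod y_j^{a_j}$ equals $V_{\hH}(\lambda)$ plus representations whose highest weights are smaller than $\lambda$ in the dominance order, and in particular congruent to $\lambda$ modulo $\Lambda$. Both claims follow by induction on that order.
\end{proof}

For $G$ itself no cover is needed. Subtracting dimensions from the generators, we can write
\begin{equation}\label{eq:WG}
 \W^*(G)=\Z/2[f_1,\dots,f_m],\qquad m=\ell(G),
\end{equation}
with homogeneous $f_i$ in the kernel of the augmentation $\W^*(G)\to\Z/2$. There is one generator of degree~$2$ for each quaternionic basic representation. By \eqref{eq:FS}, the others have degree~$0$.

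\subsection{The type is given by a grading}\label{sec:grading}

The next lemma is the observation on which the proof of the main theorem depends.

\begin{lem}\label{lem:type}
There is a homomorphism $\varepsilon\colon\hL\to\Z/2$ such that
\[
 \varepsilon(\lambda)\equiv\langle\lambda,2\rho_G^\vee\rangle\ \text{ for }\lambda\in\Lambda,\qquad
 \varepsilon(\lambda)\equiv\langle\lambda,2\rho_H^\vee\rangle\ \text{ for }\lambda\in L .
\]
It vanishes on the roots of $G$.
\end{lem}

\begin{proof}
Every root pairs evenly with $2\rho_G^\vee$. So the first formula vanishes on roots and is invariant under the Weyl group of $G$. We must show that the two formulas agree on $\Lambda\cap L$. This group contains all $2\varpi_j$, so it is generated by its $H$-dominant elements. Let $\lambda$ be one of them.

Let $U$ be the irreducible representation of $G$ with extremal weight $\lambda$. It is self-dual, because $-\lambda=w_H\lambda$ is also extremal. If $\alpha$ is a positive root of $H$, then $\lambda+\alpha$ is longer than $\lambda$, so it is not a weight of $U$. As $\lambda$ has multiplicity one, it follows that $V_H(\lambda)$ occurs exactly once in $U$. Being self-dual, it is orthogonal to the other $H$-isotypic summands for the invariant bilinear form of $U$. The form therefore restricts non-degenerately, and $U$ and $V_H(\lambda)$ are both real or both quaternionic. Now apply \eqref{eq:FS} to $G$ and to $H$.
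\end{proof}

Put $\Gamma=\hL/\Lambda\times\Z/2$, and map $\hL$ to $\Gamma$ by $\lambda\mapsto(\lambda+\Lambda,\varepsilon(\lambda))$. All weights of an irreducible representation of $G$, $H$ or $\hH$ have the same image in $\Gamma$. So the three categories of representations are $\Gamma$-graded, compatibly with tensor products and restriction. Conjugation preserves the grading since $2\Gamma=0$. Applying the lax symmetric monoidal constructions of Section~\ref{sec:spectra} degree by degree, we obtain maps of $\Gamma$-graded $\EE_\infty$-rings
\[
 E(G)\longrightarrow E(H)\longrightarrow E(\hH).
\]
Here $E(G)$ is concentrated in the $\Gamma$-degrees $0\times\Z/2$, and $E(H)$ is precisely the part of $E(\hH)$ in these degrees. Note that the augmentation $E(G)\to k$ is in general not graded.

Homotopy groups are now bigraded by $\Z\times\Gamma$. We call a bidegree $(d,(\gamma,e))$ \textbf{pure} if $d\equiv2e \pmod 4$. We call a $\Gamma$-graded $\EE_\infty$-ring $E$ \textbf{pure} if
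\[
 \pi_*E=\Z/2[v^{\pm1},z_1,\dots,z_s],
\]
with $v$ of bidegree $(4,0)$ and all $z_j$ of pure bidegrees. Then $\pi_*E$ vanishes in every bidegree that is not pure. Proposition~\ref{prop:homotopy}, the criterion \eqref{eq:FS} and Lemmas~\ref{lem:polynomial} and~\ref{lem:type} give:

\begin{cor}\label{cor:pure}
The rings $E(G)$ and $E(\hH)$ are pure.\qed
\end{cor}

\subsection{Restriction in terms of characters}

The following lemma computes the images of the $f_i$ in $\W^*(H)$ without any branching rules.

\begin{lem}\label{lem:characters}
Sending a self-dual virtual character $\sum a_\lambda e^\lambda$ to $\sum_{\lambda\in L}a_\lambda e^\lambda$ defines an injective ring homomorphism from $\W^*(\hH)$ to the group ring $\Z/2[L]$.
\end{lem}

\begin{proof}
Self-dual characters are invariant under the involution $-w_H$ of $\hL$, whose fixed lattice is $L$. In a product of two such characters, the contributions to a weight in $L$ cancel in pairs, except those in which both factors lie in $L$. So the map is multiplicative. It kills $x+x^*$, because $\lambda\in L$ and $-\lambda=w_H\lambda$ have the same multiplicity in $x$. It is injective because it retains the highest weight of each self-dual irreducible representation.
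\end{proof}

\section{Witt rings of homogeneous spaces}

\subsection{The main theorem}\label{sec:main}

Let $E$ be an $\EE_\infty$-ring, possibly graded. We work in the homotopy category of $E$-modules. In the graded case, all modules and maps are graded unless we say otherwise. For a homogeneous element $f\in\pi_dE$ we write $|f|=d$. There is a cofibre sequence
\[
 E_f\xrightarrow{\ f\ }E\xrightarrow{\ \iota\ }E/f\xrightarrow{\ \partial\ }\Sigma E_f ,
\]
where $E_f$ is free on one generator of the same bidegree as $f$. A \textbf{product} on $E/f$ is a map $\mu\colon E/f\otimes_EE/f\to E/f$ such that $\mu(\iota\otimes1)$ and $\mu(1\otimes\iota)$ are the identity. Products on $E/f_1,\dots,E/f_m$ induce a multiplication on their tensor product, by means of the symmetry of $\otimes_E$.

\begin{prop}\label{prop:Koszul}
Let $E$ be pure, and let $f_1,\dots,f_m\in\pi_*E$ be elements of pure bidegrees, possibly zero.
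\begin{enumerate}
\item[(a)] Each $E/f_i$ has exactly one product.
\item[(b)] There is an isomorphism of bigraded $\pi_*E$-algebras
\[
 \pi_*(E/f_1\otimes_E\dots\otimes_EE/f_m)\cong H_*\Kos(\pi_*E;f_1,\dots,f_m),
\]
where $u_i$ has degree $|f_i|+1$ and the same $\Gamma$-degree as $f_i$.
\end{enumerate}
\end{prop}

The sequence $f_1,\dots,f_m$ is not assumed to be regular. The proof is given in Section~\ref{sec:products}, which does not use the remainder of the present section.

\begin{thm}\label{thm:main}
Let $H$ be a closed connected subgroup of maximal rank in a simply-connected compact Lie group $G$, and choose $f_1,\dots,f_m$ as in \eqref{eq:WG}. There is an isomorphism of $\Z/4$-graded $\W^*(H)$-algebras
\[
 \W^*(G/H)\cong H_*\Kos\bigl(\W^*(H);f_1,\dots,f_m\bigr)=\Tor_*^{\W^*(G)}\bigl(\W^*(H),\Z/2\bigr).
\]
The generator $u_i$ has degree $1$ if $f_i$ has degree $2$, and degree $3$ if $f_i$ has degree~$0$.
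\end{thm}

\begin{proof}[Proof, assuming Section~\ref{sec:products}]
Regard $f_i$ as an element of $\pi_0E(G)$ or $\pi_2E(G)$. It is homogeneous of pure bidegree. By Corollary~\ref{cor:pure} and Proposition~\ref{prop:Koszul}(a), the module $Q_i=E(G)/f_i$ has a graded product $\mu_i$. Let $Q$ be the tensor product of the $Q_i$ over $E(G)$, with the induced multiplication.

We first forget the $\Gamma$-grading and identify $Q$ with $k$. Since $f_i$ vanishes in $\pi_*k$, the augmentation $E(G)\to k$ extends to a module map $\varphi_i\colon Q_i\to k$. If $\mu_k$ is the multiplication of $k$, the difference
\[
 \varphi_i\mu_i-\mu_k(\varphi_i\otimes\varphi_i)\colon Q_i\otimes_{E(G)}Q_i\longrightarrow k
\]
vanishes after composition with $\iota\otimes1$ and with $1\otimes\iota$. By Lemma~\ref{lem:topcell}, it comes from an element of $\pi_{2|f_i|+2}k$. This group is zero, as $2|f_i|+2\equiv2\pmod4$. So each $\varphi_i$ is multiplicative. Since $k$ is commutative, their product $\varphi\colon Q\to k$ is multiplicative too. The $f_i$ form a regular sequence in $\pi_*E(G)$ with quotient $\pi_*k$, so $\varphi$ is an equivalence.

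Proposition~\ref{prop:Kuenneth} now gives an isomorphism of $\pi_*E(H)$-algebras
\[
 \pi_*E(X)\cong\pi_*\bigl(E(H)\otimes_{E(G)}Q\bigr).
\]
On the right we may use the grading again. Both $E(G)$ and $Q$ are concentrated in the $\Gamma$-degrees $0\times\Z/2$. Hence $E(H)\otimes_{E(G)}Q$ is the part in these degrees of
\[
 E(\hH)\otimes_{E(G)}Q\simeq E(\hH)/f_1\otimes_{E(\hH)}\dots\otimes_{E(\hH)}E(\hH)/f_m .
\]
Base change is symmetric monoidal, so the multiplication on this module is induced by graded products on the factors. As $E(\hH)$ is pure, Proposition~\ref{prop:Koszul} identifies its homotopy ring with the homology of $\Kos(\pi_*E(\hH);f_1,\dots,f_m)$. The part of this complex in the $\Gamma$-degrees $0\times\Z/2$ is $\Kos(\pi_*E(H);f_1,\dots,f_m)$.

Setting $v=1$ and reversing degrees gives the asserted isomorphism. The Koszul homology is the Tor algebra because $\Kos(\W^*(G);f_1,\dots,f_m)$ is a multiplicative free resolution of $\Z/2$.
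\end{proof}

Together with Lemma~\ref{lem:KO}, the theorem determines all $\KO$-groups of $G/H$. The isomorphism involves choices, and we do not claim that it is natural in $H$.

\subsection{Consequences}

Let $\mathfrak a\subset\W^*(H)$ be the ideal generated by the restrictions of $f_1,\dots,f_m$. Recall that $m=\ell(G)$ and $n=\ell(H)$.

\begin{cor}\label{cor:structure}\leavevmode
\begin{enumerate}
\item[(a)] The map $\W^*(H)\to\W^*(G/H)$ has kernel $\mathfrak a$, and its image is a retract of the ring $\W^*(G/H)$.
\item[(b)] The map $\RO^{2i}(H)\to\KO^{2i}(G/H)$ is surjective for all $i$ if and only if $\ell(H)=\ell(G)$. This is also equivalent to $\W^1(G/H)=\W^3(G/H)=0$.
\item[(c)] Suppose that the generators in \eqref{eq:WG} can be chosen so that $f_1,\dots,f_n$ generate $\mathfrak a$. Then $\W^*(G/H)$ is an exterior algebra over $\W^*(H)/\mathfrak a$ on generators of degrees $\deg f_j-1$, for $n<j\leq m$.
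\end{enumerate}
\end{cor}

\begin{proof}
Part (a) holds because $\Tor_0=\W^*(H)/\mathfrak a$. In particular this ring is finite and non-zero. By Lemma~\ref{lem:polynomial}, $\W^*(H)$ is free of finite rank over $\Z/2[y_1^2,\dots,y_n^2]$, so it is a Cohen--Macaulay domain of dimension $n$. Hence $\mathfrak a$ has grade $n$. By depth sensitivity and rigidity of Koszul homology \cite[\S1.6]{BH}, $\Tor_p$ is non-zero exactly for $0\leq p\leq m-n$.

Since $\Rep(H)\to\K^0(X)$ is surjective, the map in (b) has the same cokernel as $\W^i(H)\to\W^i(X)$, as observed in \cite[Proposition~2.2]{Z:full}. The sum of these cokernels is $\bigoplus_{p>0}\Tor_p$. Also, $\Tor_p$ lies in degrees of the same parity as $p$. This proves (b).

For (c), write $f_j=\sum_{i\leq n}a_{ji}f_i$ in $\W^*(H)$ with homogeneous $a_{ji}$, for $j>n$. The Koszul complex is the tensor product of $\Kos(\W^*(H);f_1,\dots,f_n)$ with the exterior algebra on the cycles $u_j+\sum_ia_{ji}u_i$. The first factor has no higher homology, since $\mathfrak a$ has grade $n$.
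\end{proof}

Now suppose that $H$ is the centralizer of a torus. Then $X$ is the space of complex points of a split flag scheme $\mathcal X$ over $\Z[\frac12]$. Every flag variety over an algebraically closed field of characteristic different from two is a base change of such a scheme.

\begin{cor}\label{cor:algebraic}
For every algebraically closed field $F$ of characteristic different from two, Balmer's Witt ring $\W^*(\mathcal X_F)$ is isomorphic, as a graded ring, to $\Tor_*^{\W^*(G)}(\W^*(H),\Z/2)$.
\end{cor}

\begin{proof}
For $F=\C$, the algebraic and topological Witt rings agree by \cite{Z:cellular} and \cite[Remark~1.4]{Z:full}. Independence of $F$ is known; see \cite[Corollary~4.1]{Xie} and the introduction of \cite{HZ}. We recall the argument, to show that it respects products.

Let $O$ be an algebraically closed field, or a complete discrete valuation ring with algebraically closed residue field, and suppose that $\frac12\in O$. Then $\W^*(O)=\Z/2$. For a homomorphism from $O$ to an algebraically closed field $F'$, consider the ring homomorphism $\W^*(\mathcal X_O)\to\W^*(\mathcal X_{F'})$. The Bruhat cells are affine spaces over $O$. Localization, d\'evissage, homotopy invariance and the five lemma therefore show, one cell at a time, that this map is bijective. Taking $O=\overline{\mathbb Q}$ compares all fields of characteristic zero. In positive characteristic, take for $O$ the ring of Witt vectors of $F$, which maps both to $F$ and to an algebraically closed field of characteristic zero.
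\end{proof}

\subsection{A flag variety of type $E_7$}

\begin{prop}\label{prop:E7}
Let $G=E_7$, and let $H$ be the Levi subgroup of type $D_6$. The Witt groups of $G/H$ have the following bases:
\[
 \W^0:\ 1,\ a,\ a^2,\ b;\qquad \W^1:\ g,\ ag,\ h;\qquad \W^2=0;\qquad \W^3:\ w .
\]
All products of two or more of the generators $a,b,g,h,w$ vanish, except for $a^2$ and $ag$. In particular, $\W^*(G/H)$ is not free over $\W^0(G/H)$.
\end{prop}

\begin{proof}
\emph{Generators for $G$.} Let the roots have squared length $2$. The fundamental weights of $E_7$ then have the distinct squared lengths
\[
 \nu=\tfrac32,\ 2,\ \tfrac72,\ 4,\ 6,\ \tfrac{15}2,\ 12 .
\]
For each of these values, let $\theta_\nu\in\Rep(G)$ be the sum of the $e^\lambda$ over all $\lambda\in\Lambda$ with $|\lambda|^2=\nu$. If $\omega$ is a fundamental weight, any other dominant weight of length at most $|\omega|$ is a sum of fundamental weights shorter than $\omega$. So $\theta_{|\omega|^2}$ is the orbit sum of $\omega$ plus a polynomial in the orbit sums of shorter fundamental weights. Hence the $\theta_\nu$ are polynomial generators of $\Rep(G)$, and of $\W^*(G)=\Rep(G)/2$. They have even dimension. They are homogeneous, because $|\lambda|^2$ determines $\lambda$ modulo the root lattice. We use them as the $f_i$.

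\emph{Generators for $\hH$.} Use the standard coordinates on the span $\R^6$ of the roots of $D_6$. Then $L$ is the weight lattice of $D_6$, and $\Lambda\cap L$ is generated by the roots of $D_6$ and one half-spin weight, say $(\frac12,\dots,\frac12)$. So $\hL/\Lambda=\Z/2$. In $\Z/2[L]$, let $p$ be the character of this half-spin representation and $q$ that of the other. Let $t_1,\dots,t_6$ correspond to the coordinate vectors, and let $c_j$ be the $j$-th elementary symmetric function of the $t_i+t_i^{-1}$. Under the embedding of Lemma~\ref{lem:characters},
\[
 \W^*(\hH)=\Z/2[c_1,c_2,c_3,c_4,p,q],\qquad c_5=pq,\qquad c_6=p^2+q^2 .
\]
The $\Gamma$-degrees are $(0,0)$ for $c_2$ and $c_4$, $(1,0)$ for $c_1$ and $c_3$, $(0,1)$ for $p$, and $(1,1)$ for $q$.

\emph{Restriction.} By Lemma~\ref{lem:characters}, $\theta_\nu$ restricts to the sum over the vectors of squared length $\nu$ in $\Lambda\cap L$. Write $[\lambda_1,\dots,\lambda_j]$ for the sum over those vectors of $\Lambda\cap L$ whose non-zero coordinates have the listed absolute values, with exponents indicating repetition. Multiplying out modulo two, we find:
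\begin{align*}
 \theta_{3/2}&\mapsto[(\tfrac12)^6]&&=p\\
 \theta_{2}&\mapsto[1^2]&&=c_2\\
 \theta_{7/2}&\mapsto[\tfrac32,(\tfrac12)^5]&&=c_1q\\
 \theta_{4}&\mapsto[2]+[1^4]&&=c_1^2+c_4\\
 \theta_{6}&\mapsto[2,1^2]+[1^6]&&=c_1c_3+c_6\\
 \theta_{15/2}&\mapsto[\tfrac52,(\tfrac12)^5]+[(\tfrac32)^3,(\tfrac12)^3]&&=(c_1^2p+c_1q)+c_3q\\
 \theta_{12}&\mapsto[3,1^3]+[2^3]+[2^2,1^4]&&=(c_1^2c_4+c_1c_5)+c_3^2+c_2c_6
\end{align*}
For instance, a weight of $c_3q$ with $j$ coordinates $\pm\frac32$ has multiplicity $\binom{6-j}{3-j}$, which is odd only for $j=3$.

\emph{Koszul homology.} The images of $\theta_{3/2}$, $\theta_2$ and $\theta_4$ form a regular sequence that eliminates $p$, $c_2$ and $c_4$. Put $x=c_1$ and $y=c_3$. After adding $\theta_{7/2}$ to $\theta_{15/2}$, we are left with the Koszul homology of
\[
 xq,\qquad xy+q^2,\qquad yq,\qquad x^4+y^2\qquad\text{in }S=\Z/2[x,y,q].
\]
The quotient ring $B=H_0$ has the basis
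\[
 1,\ x^2,\ x^4,\ xy,\qquad x,\ x^3,\ y,\ q .
\]
Since there are four relations and the ideal has grade three, $H_j=0$ for $j>1$ and $H_1\cong\Ext^3_S(B,S)$ up to a shift \cite[Theorem~1.6.16]{BH}. By graded local duality, $H_1$ is the $B$-module $\operatorname{Hom}_{\Z/2}(B,\Z/2)$. The shift is the sum of the degrees of the four relations minus the sum of the degrees of the three variables, which is $(1,1)$ in $\Gamma$. So the element $\beta^\vee$ of the dual basis has $\Gamma$-degree $(1,1)+\deg\beta$.

By Theorem~\ref{thm:main}, the Witt ring is the part of $H_0\oplus H_1$ in the $\Gamma$-degrees $0\times\Z/2$. In $H_0$ it is spanned by $1$, $a=x^2$, $a^2$ and $b=xy$. In $H_1$ it is spanned by $g=(x^3)^\vee$, $ag=x^\vee$ and $h=y^\vee$, of internal degree $2$, and by $w=q^\vee$, of internal degree $0$. The remaining products vanish because $x^2y=xy^2=x^5=xq=0$ in $B$ and $H_1\cdot H_1\subset H_2=0$. Finally, $b$ annihilates the non-zero direct summand $\W^3$, so the Witt ring is not free over the local ring $\W^0$.
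\end{proof}

\section{Products on some quotient modules}\label{sec:products}

It remains to prove Proposition~\ref{prop:Koszul}. We compare $E$-modules with chain complexes by a monoidal functor. This functor need not preserve the symmetry of the tensor product, but purity forces it to do so on the modules that concern us. Tensor products of $E$-modules are taken over $E$.

\begin{lem}\label{lem:formality}
Let $E$ be pure, with generators $z_j$ chosen in positive degrees, and let $P=\Z/2[v,z_1,\dots,z_s]\subset\pi_*E$. Let $D(P)$ be the derived category of $\Gamma$-graded differential graded modules over $P$, where $P$ has zero differential. There is an exact monoidal functor $\Phi$ from $D(P)$ to the homotopy category of graded $E$-modules, together with natural isomorphisms
\[
 \pi_*\Phi(C)\cong H_*(C)[v^{-1}]
\]
of $\pi_*E$-modules that are compatible with external products.
\end{lem}

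\begin{proof}
We use two known results. By the theorem of Hopkins and Mahowald, every $\EE_2$-ring with $2=0$ in $\pi_0$ receives an $\EE_2$-map from $\Z/2$; see \cite[\S5]{AB}. We apply this to the part of $E$ in $\Gamma$-degree zero.

Secondly, for even $d>0$ there is an $\EE_2$-ring $\Sph[z]$ in $\Z$-graded spectra with the following properties. Its underlying $\EE_1$-ring is free on a class $z$ of dimension $d$ and grading one. It is obtained from the free $\EE_2$-ring on $z$ by attaching $\EE_2$-cells of even dimensions \cite[\S3, in particular Propositions~3.11 and~3.15]{ABM}. Pushing the grading forward along a homomorphism $\Z\to\Gamma$ preserves this cell structure. The obstructions to extending a map over the cells lie in odd homotopy groups, and these vanish for $E$. Hence every homogeneous class in $\pi_dE$ is the image of $z$ under a map $\Sph[z]\to E$ of $\Gamma$-graded $\EE_2$-rings.

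Since $E$ is an $\EE_\infty$-ring, we may multiply these maps to obtain a graded $\EE_2$-map
\[
 \Z/2\otimes_{\Sph}\Sph[v]\otimes_{\Sph}\Sph[z_1]\otimes_{\Sph}\dots\otimes_{\Sph}\Sph[z_s]\longrightarrow E .
\]
On homotopy groups it is the inclusion of $P$. The same construction applies with $E$ replaced by the strictly commutative differential graded algebra $P$, and there it gives an equivalence. So there is a graded $\EE_2$-map $P\to E$ inducing the inclusion.

Base change along an $\EE_2$-map is a monoidal functor \cite[\S7.1.2]{Lurie}. Let $\Phi=E\otimes_P-$. The natural map $H_*(C)\to\pi_*\Phi(C)$ respects external products. It becomes an isomorphism after inverting $v$, since $\pi_*E=P[v^{-1}]$.
\end{proof}

The next lemma is of the kind used in \cite{Strickland}. It does not require purity, and it also holds without a grading.

\begin{lem}\label{lem:topcell}
Let $E$ be a $\Gamma$-graded $\EE_\infty$-ring, let $f,g\in\pi_*E$ be homogeneous, and let $N$ be a module with $f\cdot\pi_*N=0$. Suppose that $\delta\colon E/f\otimes E/g\to N$ satisfies $\delta(\iota\otimes1)=0$ and $\delta(1\otimes\iota)=0$. Then
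\[
 \delta=\xi\circ(\partial\otimes\partial)
\]
for some $\xi\in\pi_{|f|+|g|+2}N$ whose $\Gamma$-degree is the sum of those of $f$ and $g$.
\end{lem}

\begin{proof}
By the first condition, $\delta=\delta'(\partial\otimes1)$ for some $\delta'\colon\Sigma E_f\otimes E/g\to N$. By the second, the map $\delta'(1\otimes\iota)\colon\Sigma E_f\to N$ vanishes after composition with $\partial$, so it factors through $\Sigma f$. It therefore represents an element of $f\cdot\pi_*N=0$. Thus $\delta'$ factors through $1\otimes\partial$.
\end{proof}

If $E/f$ has a product $\mu$, multiplication by $f$ on $E/f$ is the map $\mu(\iota f\otimes1)$, which is zero. In that case the hypothesis of Lemma~\ref{lem:topcell} holds for every $N$ that has $E/f$ as a tensor factor.

From now on $E$ is pure, and $P$ and $\Phi$ are as in Lemma~\ref{lem:formality}. For $f\in P$ we take $\Phi(\Kos(P;f))$ as our model of $E/f$. The maps $\iota$ and $\partial$ then come from $D(P)$. The multiplication of the Koszul complex gives a product on $E/f$, which we call the \textbf{standard product}.

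\begin{lem}\label{lem:unique}
If $f\in P$ has pure bidegree, the standard product is the only product on $E/f$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:topcell}, the difference of two products comes from an element of $\pi_*(E/f)$ of bidegree $(2|f|+2,0)$. In even degrees, $\pi_*(E/f)$ is a quotient of $\pi_*E$. The bidegree in question is not pure, so the element is zero.
\end{proof}

For $C,C'\in D(P)$ there are two isomorphisms
\[
 \tau,\tau'\colon\Phi(C)\otimes\Phi(C')\longrightarrow\Phi(C')\otimes\Phi(C).
\]
Here $\tau$ is the symmetry of $E$-modules, and $\tau'$ is the image of the symmetry of $D(P)$. Both are natural in $C$ and $C'$. They agree when $C$ or $C'$ is $P$, since both are then composites of unit constraints.

\begin{lem}\label{lem:symmetry}
If $f,g\in P$ have pure bidegrees, then $\tau=\tau'$ on $E/f\otimes E/g$.
\end{lem}

\begin{proof}
By naturality, $\delta=\tau-\tau'$ vanishes after composition with $\iota\otimes1$ and with $1\otimes\iota$. By Lemma~\ref{lem:topcell}, $\delta=\xi\circ(\partial\otimes\partial)$, where $\xi$ lies in
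\[
 \pi_*(E/g\otimes E/f)=H_*\Kos(\pi_*E;g,f)
\]
and has the bidegree of $u_gu_f$. This bidegree is even and not pure. So a representing cycle has no component along $u_g$ or $u_f$, by parity, and no component along $1$, by purity. It has the form $a\,u_gu_f$, with $a\in\pi_0E$ satisfying $af=ag=0$. As $\pi_*E$ is a domain, we are done unless $f=g=0$.

In the remaining case we look at the top cells. The maps
\[
 \tau,\tau'\colon\Sigma E_f\otimes\Sigma E_g\longrightarrow\Sigma E_g\otimes\Sigma E_f
\]
are isomorphisms of free modules of rank one. They coincide, because the only unit of $\pi_0E$ is $1$. Naturality gives
\[
 0=(\partial\otimes\partial)\circ\delta=a\cdot(\partial\otimes\partial).
\]
For $f=g=0$ the map $\partial\otimes\partial$ is a split epimorphism, so $a=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Koszul}]
Multiplying $f_i$ by a power of $v$ changes neither $E/f_i$ nor the Koszul complex, up to isomorphism. So we may assume that all $f_i$ lie in $P$. Part (a) is then Lemma~\ref{lem:unique}.

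For (b), let $C_i=\Kos(P;f_i)$. The differential graded algebra $C=\Kos(P;f_1,\dots,f_m)$ is the tensor product of the $C_i$ over $P$. Since $\Phi$ is monoidal,
\[
 \Phi(C)\cong E/f_1\otimes\dots\otimes E/f_m .
\]
The multiplication of $C$ is a sequence of transpositions of adjacent tensor factors, followed by the tensor product of the multiplications of the $C_i$. By Lemma~\ref{lem:symmetry}, $\Phi$ takes each transposition to the corresponding transposition of $E$-modules. It takes the multiplication of $C_i$ to the unique product on $E/f_i$. So the displayed isomorphism is multiplicative. By Lemma~\ref{lem:formality}, the homotopy ring of $\Phi(C)$ is
\[
 H_*(C)[v^{-1}]=H_*\Kos(\pi_*E;f_1,\dots,f_m).\qedhere
\]
\end{proof}

\begin{thebibliography}{BKS\O}
\small

\bibitem[AB]{AB} O.~Antol\'in-Camarena and T.~Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. \textbf{12} (2019).

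\bibitem[At]{Atiyah} M.~F. Atiyah, \emph{K-theory and reality}, Quart. J. Math. Oxford \textbf{17} (1966).

\bibitem[AH]{AH} M.~F. Atiyah and F.~Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc. Sympos. Pure Math. III, Amer. Math. Soc., 1961.

\bibitem[ABM]{ABM} C.~Ausoni, H.~\"O. Bay{\i}nd{\i}r and T.~Moulinos, \emph{Adjunction of roots, algebraic K-theory and chromatic redshift}, arXiv:2211.16929.

\bibitem[Ba]{Bayindir} H.~\"O. Bay{\i}nd{\i}r, \emph{DGAs with polynomial homology}, arXiv:1911.01089.

\bibitem[BKS\O]{BKSO} A.~J. Berrick, M.~Karoubi, M.~Schlichting and P.~A. {\O}stv{\ae}r, \emph{The homotopy fixed point theorem and the Quillen--Lichtenbaum conjecture in Hermitian K-theory}, Adv. Math. \textbf{278} (2015).

\bibitem[Bk]{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem[Bo]{Bousfield} A.~K. Bousfield, \emph{On the 2-primary $v_1$-periodic homotopy groups of spaces}, Topology \textbf{44} (2005).

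\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[Fr]{Franz} M.~Franz, \emph{The cohomology rings of homogeneous spaces}, arXiv:1907.04777.

\bibitem[GGN]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[He]{Hemmert} T.~Hemmert, \emph{KO-theory of complex flag varieties of ordinary type}, arXiv:1902.00713.

\bibitem[HZ]{HZ} T.~Hemmert and M.~Zibrowius, \emph{The Witt rings of many flag varieties are exterior algebras}, arXiv:2112.00598.

\bibitem[Hod]{Hodgkin} L.~Hodgkin, \emph{The equivariant K\"unneth theorem in K-theory}, Lecture Notes in Math. 496, Springer, 1975.

\bibitem[Hog]{Hoggar} S.~G. Hoggar, \emph{On KO theory of Grassmannians}, Quart. J. Math. Oxford \textbf{20} (1969).

\bibitem[Hor]{Horel} G.~Horel, \emph{$E_2$-formality via obstruction theory}, arXiv:2407.16236.

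\bibitem[Ka]{Karoubi} M.~Karoubi, \emph{A descent theorem in topological K-theory}, K-Theory \textbf{24} (2001).

\bibitem[KKO]{KKO} D.~Kishimoto, A.~Kono and A.~Ohsita, \emph{KO-theory of flag manifolds}, J. Math. Kyoto Univ. \textbf{44} (2004).

\bibitem[KiO]{KiO} D.~Kishimoto and A.~Ohsita, \emph{KO-theory of exceptional flag manifolds}, Kyoto J. Math. \textbf{53} (2013).

\bibitem[KH]{KH} A.~Kono and S.~Hara, \emph{KO-theory of Hermitian symmetric spaces}, Hokkaido Math. J. \textbf{21} (1992).

\bibitem[Lu]{Lurie} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MT]{MT} M.~Mandal and A.~S. Thakur, \emph{KO-theory of associated partial flag bundles}, arXiv:2612.06125.

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[Pi]{Pittie} H.~V. Pittie, \emph{Homogeneous vector bundles on homogeneous spaces}, Topology \textbf{11} (1972).

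\bibitem[Ste]{Steinberg} R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975).

\bibitem[Str]{Strickland} N.~P. Strickland, \emph{Products on MU-modules}, Trans. Amer. Math. Soc. \textbf{351} (1999).

\bibitem[Xi]{Xie} H.~Xie, \emph{An application of Hermitian K-theory: sums-of-squares formulas}, Doc. Math. \textbf{19} (2014).

\bibitem[Ya]{Yagita} N.~Yagita, \emph{Witt groups of algebraic groups}, Publ. Res. Inst. Math. Sci. \textbf{50} (2014), 113--151.

\bibitem[Z1]{Z:cellular} M.~Zibrowius, \emph{Witt groups of complex cellular varieties}, Doc. Math. \textbf{16} (2011).

\bibitem[Z2]{Z:twisted} M.~Zibrowius, \emph{Twisted Witt groups of flag varieties}, arXiv:1305.6492.

\bibitem[Z3]{Z:full} M.~Zibrowius, \emph{KO-rings of full flag varieties}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2997--3016.

\end{thebibliography}
\end{document}
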